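\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\monster}{\mathfrak U}
\newcommand{\doms}{\mathrel{\ge_{\mathrm D}}}
\newcommand{\domeq}{\mathrel{\sim_{\mathrm D}}}
\newcommand{\equidom}{\mathrel{\equiv_{\mathrm D}}}
\newcommand{\invtilde}{\widetilde{\operatorname{Inv}}(\monster)}
\newcommand{\invbar}{\overline{\operatorname{Inv}}(\monster)}
\newcommand{\NIP}{\textsf{NIP}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\phi}{\varphi}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{rem}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}
\newtheorem{question}[defin]{Question}
\newtheorem*{claim}{Claim}
\newtheorem{alphthm}{Theorem}
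\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{The domination monoid in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every \NIP{} theory, the tensor product of global invariant types respects domination and equidominance, so the domination monoid is well-defined. In distal theories this monoid is a semilattice. The main step is an interpolation theorem for invariant types, which we obtain from a uniform bound on the growth of definable functions and an analysis of definable directed sets.
\end{abstract}

Domination compares two global types by asking whether one can be recovered from the other and a small amount of further information. Haskell, Hrushovski and Macpherson~\cite{hhm} brought this notion from stability theory to unstable structures, in order to state an Ax--Kochen--Er\v sov principle for invariant types in algebraically closed valued fields. Their statement concerns a certain monoid. We prove that this monoid exists in every \NIP{} theory.

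Let $\monster$ be a monster model. For global types $p(x)$ and $q(y)$, write $p\doms q$ if some small type $r(x,y)$ consistent with $p$ satisfies $p\cup r\vdash q$. Invariant types form a semigroup under the tensor product $\otimes$, and $p_0\doms p_1$ always implies $p_0\otimes q\doms p_1\otimes q$. The difficulty is on the other side: does $q_0\doms q_1$ imply $p\otimes q_0\doms p\otimes q_1$? When it does, invariant types modulo mutual domination form an ordered monoid, the \emph{domination monoid} $\invtilde$.

Mennuni~\cite{product} showed that the answer is positive in stable and in weakly binary theories, and negative in a certain supersimple theory. The \NIP{} case is the open problem behind his study of o-minimal theories~\cite{omin}. There he obtains a positive answer under the hypothesis that every invariant type is domination-equivalent to a product of $1$-types, verifies this hypothesis in real closed fields, and deals with real closed valued fields. Later work covers many henselian valued fields, relative to their leading term structures~\cite{hm}. And\'ujar Guerrero, Eleftheriou and Mennuni~\cite{aem} settle linear o-minimal expansions of groups, and reduce the other semi-bounded ones to expansions of fields. These results proceed by computing or decomposing the quotient in the theories at hand, and leave the general o-minimal case open. We solve the problem for all \NIP{} theories, together with its analogue for the monoid $\invbar$ originally considered in~\cite{hhm}.

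\begin{alphthm}[Theorem~\ref{thm:main}]\label{thm:A}
In every \NIP{} theory, $\otimes$ respects both domination and equidominance. Hence the monoids $\invtilde$ and $\invbar$ are well-defined.
\end{alphthm}

Under distality, for instance in all o-minimal and weakly o-minimal theories, we can say what the operation is.

\begin{alphthm}[Theorem~\ref{thm:distal}]\label{thm:B}
In a distal theory, the class of $p\otimes q$ is the least upper bound of the classes of $p$ and $q$. In particular, $\invtilde$ is commutative and idempotent.
\end{alphthm}

Suppose that $a$ realises $p$ over $\monster b$, and that $b$ dominates $c$. Two things might stop $a$ from realising $p$ over $\monster c$. One is a dependence of the kind found in stable theories. The other has to do with order: $a$ might not be ``large enough'', say because $a<f(c,d)$ for some $d\in\monster$. In o-minimal theories the second problem is addressed, for two realisations of a single $1$-type, by the Idempotency Lemma~\cite[Lemma~2.3]{omin}. Most of our work goes into the following replacement for it.

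\begin{alphthm}[see Theorem~\ref{thm:interpolation}]\label{thm:C}
Let $p,q,s$ be invariant types in an \NIP{} theory, and let $N_0$ be small. There is a small $N$ such that, whenever $a\models p$, $c\models q$, and $a\models p\mid Nc$, there is $b\models s\mid\monster c$ with $a\models p\mid N_0b$.
\end{alphthm}

Section~\ref{sec:prelim} collects the results we use. The deepest are Simon's construction of linear orders~\cite{linear} and a theorem of Bays, Kaplan and Simon on compressible types~\cite{bks}. In Section~\ref{sec:growth} we show that a definable family of increasing functions on a linear order is eventually bounded by a single definable function, provided the values are allowed to be cuts. In Section~\ref{sec:directed} we show that, after adding externally definable sets, every definable directed set is controlled by finitely many almost linear orders. For o-minimal antecedents of these two statements see~\cite{ddm} and~\cite{atw} respectively. Section~\ref{sec:interpolation} proves Theorem~\ref{thm:C}. Section~\ref{sec:main} handles the stable kind of dependence, adapting an idea from~\cite[Section~3]{distal}, and proves Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is deduced in Section~\ref{sec:distal}, and Section~\ref{sec:questions} lists some questions.

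\section{Preliminaries}\label{sec:prelim}
\subsection{Conventions}
Throughout, $T$ is a complete \NIP{} theory and $\monster$ is a monster model of $T$. ``Definable'' allows parameters. An object is \emph{invariant} iff it is fixed by $\operatorname{Aut}(\monster/A)$ for some small $A$, called a \emph{base}.

For an invariant global type $p$, we denote by $p\mid B$ the type over $B$ given by its canonical extension. Here $B$ may lie in a larger monster model, and is tacitly enlarged to contain a base. Thus $(a,b)\models p\otimes q$ means that $b\models q$ and $a\models p\mid\monster b$. A \emph{Morley sequence} of $p$ over $B$ satisfies $a_i\models p\mid Ba_{<i}$, and $p^{(n)}$, $p^{(\omega)}$ are the types of Morley sequences of those lengths. Two types \emph{commute} iff $p(x)\otimes q(y)=q(y)\otimes p(x)$.

A \emph{filter} on a definable set $E$ is a proper filter $\Phi$ of definable subsets of $E$; global types are examples. A property holds \emph{along} $\Phi$ iff it holds on some member of $\Phi$. A definable set is \emph{frequent} iff it meets every member of $\Phi$.

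\begin{rem}\label{rem:split}
Let $\mathcal C$ be a nonempty collection of nonempty sets. A definable family $(R_i)$ cannot have the property that, for all $C_1,\dots,C_n\in\mathcal C$, there is $i$ such that every $C_j\cap R_i$ and every $C_j\setminus R_i$ is in $\mathcal C$. Iterating this would give the independence property.
\end{rem}

\subsection{The domination monoid}
\begin{defin}
Let $p(x),q(y)$ be global invariant types. We write $p\doms q$ iff there are a small $A$ and a complete type $r(x,y)$ over $A$, extending $(p\mid A)\cup(q\mid A)$, such that $p\cup r\vdash q$. We write $p\domeq q$ iff $p\doms q$ and $q\doms p$. If a single $r$ witnesses both, the types are \emph{equidominant}, written $p\equidom q$. The quotients by $\domeq$ and by $\equidom$ are $\invtilde$ and $\invbar$ respectively.
\end{defin}

\begin{fact}[{\cite[Lemma~1.14]{product}}]\label{fact:left}
If $p_0\doms p_1$ then $p_0\otimes q\doms p_1\otimes q$, and likewise for $\equidom$.
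\end{fact}

\subsection{Some NIP facts}
A subset of a power of a structure is \emph{externally definable} iff it is the trace of a set definable in an elementary extension.

\begin{fact}[Shelah~\cite{shelah}]\label{fact:shelah}
If an \NIP{} structure is expanded by externally definable sets, then the expansion is \NIP, and all its definable sets are externally definable in the original structure.
\end{fact}

\begin{fact}[Chernikov--Kaplan~\cite{ck}]\label{fact:ck}
Let $N$ be a small model. Tuples may be infinite here.
\begin{enumerate}
\item Every $N$-invariant filter extends to an $N$-invariant global type.
\item Every type over $N$ has a global heir which is $N$-invariant.
\item Let $\zeta$ be such an heir, $(b_i)_{i<\omega}$ a Morley sequence of $\zeta$ over $N$, and $\pi(x,y)$ a partial type over $N$. If $\bigcup_i\pi(x,b_i)$ is consistent, then some $N$-invariant global type contains $\pi(x,b)$ for every $b\models\zeta\mid N$ in $\monster$.
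\end{enumerate}
\end{fact}
These combine the following: over models, forking equals dividing, and global nonforking types are invariant; and invariant heirs are strictly invariant, so their Morley sequences witness dividing.

\begin{fact}[{Simon~\cite[Theorem~3.30]{distal}}]\label{fact:fc}
Let $I_1+I_2+I_3$ be indiscernible, with $I_1,I_3$ indexed by $\mathbb Q$, and let $I_1+I_3$ be $A$-indiscernible. A formula over $A$ which holds on $I_1+I_3$ holds of all but finitely many terms of $I_2$.
\end{fact}
The cited theorem says that the formula defines a finite or cofinite subset of $I_2$. Moving an initial segment of $I_3$ into $I_2$ shows that it is cofinite.

\begin{fact}[{Simon~\cite[Lemma~5.5 and Proposition~5.7]{linear}}]\label{fact:linear}
All sequences here are indexed by $\mathbb Q$. Let $I_0+J_0$ be $N$-indiscernible, let $\phi(x,y)$ be over $N$, and suppose that $\phi(a,y)$ holds on $I_0$ and fails on $J_0$. There are $A\supseteq N$ and an $A$-indiscernible $I+J$, with the same type over $N$ as $I_0+J_0$, such that:
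\begin{enumerate}
\item $\phi(a,y)$ holds on $I$ and fails on $J$;
\item there are no $a_1,a_2\models\tp(a/AIJ)$ and $K_1,K_2$ such that, for $i=1,2$, the sequence $I+K_i+J$ is $A$-indiscernible, and $\phi(a_i,y)$ holds on $K_i$ and fails on $K_{3-i}$.
\end{enumerate}
\end{fact}

A $\phi$-type over a set $D$ is \emph{$k$-compressible} iff each of its finite subsets is implied by at most $k$ of its formulas.

\begin{fact}[{Bays--Kaplan--Simon~\cite[Theorem~5.17]{bks}}]\label{fact:bks}
For every $\phi$ there are $n,k$ with the following property. For every $\phi$-type $p$ over any set $D$, there are $k$-compressible $\phi$-types $p_1,\dots,p_n$ over $D$ such that each formula of $p$ belongs to a majority of the $p_i$.
\end{fact}

\subsection{Enrichments}
We will repeatedly enlarge the language, in the following controlled way.

\begin{defin}
An \emph{enrichment} of a structure is obtained from it in finitely many steps, each of which is an elementary extension or an expansion by externally definable sets.
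\end{defin}

\begin{lemma}\label{lemma:enrich}
An enrichment of an \NIP{} $\mathcal L$-structure is \NIP, and each of its definable sets is externally definable in its $\mathcal L$-reduct.
\end{lemma}
\begin{proof}
It suffices to check that both steps preserve the second property. If a $\emptyset$-definable relation is the trace of $\phi(x,e)$, with $\phi\in\mathcal L$, then on every finite set it agrees with an instance of $\phi$ with parameters in the structure. This is a first-order scheme, so by compactness the relation is still a trace in every elementary extension. It follows that externally definable sets are externally definable in the $\mathcal L$-reduct, and Fact~\ref{fact:shelah} deals with expansions.
\end{proof}

When we pass to an enrichment, we always extend it to a monster model of its theory, which we still call $\monster$.

Call a set \emph{admissible} iff it is externally definable and invariant. By Fact~\ref{fact:shelah}, admissible sets are closed under first-order operations. For $p$ invariant and $Z$ admissible, write $Z\in p$ iff, for some small $B$, the set $Z$ contains all realisations of $p\mid B$ in $\monster$. This defines an ultrafilter on admissible sets.

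If $Z(x,y)$ is admissible, so is $d_pZ=\{b\mid Z(x,b)\in p\}$. Invariance is clear. If $Z$ is the trace of $\phi(x,y,e)$, extend the sets of realisations of the various $p\mid B$ to an ultrafilter on $\monster^{|x|}$, and let $a$ realise its average type over $\monster e$. Then $d_pZ$ is the trace of $\phi(a,y,e)$. Note also that $Z\in p\otimes q$ iff $d_pZ\in q$.

\begin{defin}
To \emph{name} finitely many admissible sets and invariant types means the following. Add the sets to the language, and close under the operators $d_p$ of the given types, so that these become complete definable types of the expansion of $\monster$. Then pass to a monster elementary extension, extending the types by their definitions.
\end{defin}

Naming produces an enrichment. By the remarks above, it preserves commutation of the named types, and statements of the form ``the restriction of $\zeta$ to these variables is $p\otimes q$''.

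\section{Bounding growth}\label{sec:growth}
\subsection{Lines}
\begin{defin}
A \emph{directed set} is a nonempty definable set with a definable preorder in which finite subsets are \emph{bounded}, that is, have an upper bound. A directed set $Y$ is a \emph{line} iff it has no greatest element and, for each $y$, the set $Y_{\not\ge y}=\{y'\mid y'\not\ge y\}$ is bounded. A \emph{grid} is a finite, possibly empty, product of lines, with the product preorder.
\end{defin}

Every definable linear order without a maximum is a line. In a line, unbounded subsets are cofinal. Moreover, a down-set omitting $y$ is contained in $Y_{\not\ge y}$, so proper down-sets are bounded.

A \emph{segment} of a line $Y$ is a bounded definable down-set $v$, and $v\le y$ means that $y$ is an upper bound for $v$. A \emph{$Y$-function} on $E$ is a definable family $(h(e))_{e\in E}$ of segments. It \emph{tends to infinity} along a filter $\Phi$ iff, for each $y$, we have $y\in h(e)$ along $\Phi$.

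\begin{lemma}\label{lemma:stabilise}
Let $\mathcal J$ be a proper ideal of definable subsets of $E$, let $X,Y$ be directed sets, and let $(R_{x,y})$ be a definable family of subsets of $E$, decreasing in $x\in X$ and increasing in $y\in Y$. Suppose that for all $C\notin\mathcal J$ and $x$ there is $y$ with $C\cap R_{x,y}\notin\mathcal J$. Then there is $C\notin\mathcal J$ such that for every $x$ there is $y$ with $C\setminus R_{x,y}\in\mathcal J$.
\end{lemma}
\begin{proof}
Suppose not, and let $C_1,\dots,C_n\notin\mathcal J$. As $X$ is directed, there is a single $x$ with $C_j\setminus R_{x,y}\notin\mathcal J$ for all $j$ and $y$. As $Y$ is directed, there is a single $y$ with $C_j\cap R_{x,y}\notin\mathcal J$ for all $j$. This contradicts Remark~\ref{rem:split}.
\end{proof}

\subsection{The growth bound}
Fix a line $Y$. A \emph{growth function} is an increasing $Y$-function $\tau$ on $Y$. We extend it to segments by $\tau(v)=\bigcap_{v\le y}\tau(y)$. We say that $\sigma$ \emph{majorises} $\tau$ iff $\tau(y)\subseteq\sigma(y)$ for all sufficiently large $y$. A set of growth functions, or of their parameters, is \emph{majorised} iff one growth function majorises all its members.

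\begin{thm}\label{thm:growth}
Every definable family of growth functions is majorised.
\end{thm}
\begin{proof}
Call a definable set of pairs $(b,c)$, with $b\in Y$, \emph{big} iff its first projection is unbounded.

\begin{claim}
Let $(\tau_c)$ be any definable family of growth functions. Every big set $C_0$ of pairs $(b,c)$ has a big subset whose second projection is majorised.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose not. Then the family is not majorised, which has the following consequence.
\begin{itemize}
\item[$(*)$] If $W\subseteq Y^2$ is big, then $\{(b,y)\in W\mid y\in\tau_d(b)\}$ is big for some $d$.
\end{itemize}
Indeed, otherwise the growth function $b\mapsto\bigcap\{Y_{\not\ge y}\mid (b',y)\in W,\ b'\ge b\}$ would majorise every $\tau_d$. We contradict Remark~\ref{rem:split} using the big subsets of $C_0$ and the family
\[
R_{d,d'}=\{(b,c)\mid \tau_c(\tau_d(b))\subseteq\tau_{d'}(b)\}.
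\]

Let $C_1,\dots,C_n\subseteq C_0$ be big. For fixed $j$ and $b_0$, the set
\[
\bigcup\{\tau_c(b_1)\mid (b,c)\in C_j,\ b_0\le b\le b_1\}
\]
increases with $b_1$. It is unbounded for some $b_1$: otherwise it defines a growth function majorising the second projection of the big set $\{(b,c)\in C_j\mid b\ge b_0\}$. So the set $W$ of pairs $(b_0,b_1)$ for which it is unbounded for all $j$ is big. Let $d$ be given by $(*)$ for $W$.

Next, let $W'$ be the set of $(b_0,y)$ such that every $C_j$ contains some $(b,c)$ with $b\ge b_0$ and $\tau_c(\tau_d(b))\le y$. This is big. Let $d'$ be given by $(*)$ for $W'$.

If $(b_0,y)\in W'$ and $y\in\tau_{d'}(b_0)$, the corresponding pairs $(b,c)$ lie in $R_{d,d'}$. Hence each $C_j\cap R_{d,d'}$ is big. If $(b_0,b_1)\in W$ and $b_1\in\tau_d(b_0)$, choose $(b,c)\in C_j$ with $b_0\le b\le b_1$ and $\tau_c(b_1)\not\subseteq\tau_{d'}(b_1)$. Since $\tau_c(b_1)\subseteq\tau_c(\tau_d(b))$ and $\tau_{d'}(b)\subseteq\tau_{d'}(b_1)$, this pair is not in $R_{d,d'}$. Hence each $C_j\setminus R_{d,d'}$ is big too.
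\end{proof}

Now let $(\tau_c)_{c\in D}$ be the given family, and $\mathcal J$ the ideal of majorised definable subsets of $D$. The Claim yields the following.
\begin{itemize}
\item[$(**)$] Let $(D_{b,i})$ be a definable family such that for every $b\in Y$ some $D_{b,i}$ is in $\mathcal J$. Then there is one growth function which, for unboundedly many $b$, majorises some $D_{b,i}$.
\end{itemize}
To see this, note that by compactness the required majorants can be found in a single definable family $(\sigma_m)$. Apply the Claim to the set of $(b,m)$ such that $\sigma_m$ majorises some $D_{b,i}$.

Suppose that $D\notin\mathcal J$, and put $Q_{b,y}=\{c\mid\tau_c(b)\le y\}$. If $C\cap Q_{b,y}\in\mathcal J$ for a fixed $b$ and all $y$, then $C\in\mathcal J$ by $(**)$. So Lemma~\ref{lemma:stabilise} gives $C\notin\mathcal J$ such that for every $b$ some $C\setminus Q_{b,y}$ is in $\mathcal J$. Let $\sigma$ be given by $(**)$ for these sets, and let $C'$ consist of those $c\in C$ not majorised by $\sigma$. For unboundedly many $b$, the set $C'$ is contained in some $Q_{b,y}$. Therefore $b\mapsto\bigcup_{c\in C'}\tau_c(b)$ is a growth function. It majorises $C'$, so $C\in\mathcal J$, a contradiction.
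\end{proof}

\subsection{Functions on arbitrary sets}
Let $(h_x)$ be a definable family of $Y$-functions on $E$, and $\sigma$ a growth function. Call $e\in E$ \emph{$\sigma$-separated} for $(x_1,\dots,x_m)$ iff $h_{x_{i+1}}(e)\not\subseteq\sigma(h_{x_i}(e))$ for all $1\le i<m$.

\begin{lemma}\label{lemma:separated}
There are $m$ and $\sigma$ such that, for every $\bar x=(x_1,\dots,x_m)$, the function $h_{x_1}$ is bounded on the set of points which are $\sigma$-separated for $\bar x$.
\end{lemma}
\begin{proof}
We use a finite analogue of superperfect trees. A definable $C\subseteq E$ is \emph{rich} for the empty tuple iff it is nonempty. It is rich for $(x_1,\dots,x_m)$ iff for every $b$ there is $b'$ such that
\[
C[b,b']=\{e\in C\mid h_{x_1}(e)\not\le b,\ h_{x_1}(e)\le b'\}
\]
is rich for $(x_2,\dots,x_m)$. Supersets of rich sets are rich.

If $C_1,\dots,C_n$ are rich for $\bar x$, there are $b_1,\dots,b_m$ such that each $C_j$ realises all $2^m$ patterns of the conditions $h_{x_i}(e)\le b_i$. Indeed, choose $b,b_1,b'$ with all $C_j[b,b_1]$ and $C_j[b_1,b']$ rich, and use induction. By \NIP, for large $m$ the set $E$ is rich for no $m$-tuple.

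It remains to prove the following by induction on $m\ge1$. For every definable family of sets $C$ there is $\sigma$ such that, if $C$ is not rich for $\bar x$, then $h_{x_1}$ is bounded on the $\sigma$-separated points of $C$.

The case $m=1$ is immediate. For $m>1$, let $\sigma_1$ be given by induction for the family of all $C[b,b']$. If $b$ witnesses that $C$ is not rich for $\bar x$, then
\[
\theta(b')=\bigcup\{h_{x_2}(e)\mid e\in C[b,b']\text{ is $\sigma_1$-separated for }(x_2,\dots,x_m)\}
\]
is a growth function. As $C,\bar x,b$ vary these form a definable family, majorised by some $\sigma_2$ by Theorem~\ref{thm:growth}. Put $\sigma(y)=\sigma_1(y)\cup\sigma_2(y)$.

Fix $C,\bar x,b$, and choose $y\not\le b$ above which $\theta\subseteq\sigma_2$. Let $e\in C$ be $\sigma$-separated. If $y\in h_{x_1}(e)$, then every upper bound $b'$ of $h_{x_1}(e)$ satisfies $h_{x_2}(e)\subseteq\theta(b')\subseteq\sigma_2(b')$, contradicting separation. Hence $h_{x_1}(e)\subseteq Y_{\not\ge y}$.
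\end{proof}

\begin{co}\label{co:topbottom}
Let $(h_x)$ be a nonempty definable family of $Y$-functions on $E$.
\begin{enumerate}
\item Let $\Phi$ be a filter along which some $Y$-function tends to infinity. There are a frequent $C$ and a $Y$-function $v$ such that, for each $x$, the implication $e\in C\Rightarrow h_x(e)\subseteq v(e)$ holds along $\Phi$.
\item Let $p$ be a global type along which every $h_x$ tends to infinity. There is a $Y$-function $g$, tending to infinity along $p$, such that for each $x$ we have $g\subseteq h_x$ along $p$.
\end{enumerate}
\end{co}
\begin{proof}
(1) Add to the family a function $w$ tending to infinity, and take $\sigma$ from Lemma~\ref{lemma:separated}. By that lemma there is a longest tuple $(x_1,\dots,x_j)$ with $h_{x_1}=w$ whose set $C$ of $\sigma$-separated points is frequent. Take $v=\sigma(h_{x_j})$.

(2) Similarly, there is a longest tuple $(x_1,\dots,x_j)$ whose set of $\sigma$-separated points is in $p$. It cannot be extended on the left, so for each $x$ we have $h_{x_1}\subseteq\sigma(h_x)$ along $p$. Put
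\[
g(e)=h_{x_1}(e)\cap\bigcap\{h_x(e)\mid h_{x_1}(e)\subseteq\sigma(h_x(e))\}.
\]
If $y\notin h_x(e)$ then $\sigma(h_x(e))\subseteq\sigma(Y_{\not\ge y})$. So $y\in g(e)$ as soon as $y\in h_{x_1}(e)$ and $h_{x_1}(e)\not\subseteq\sigma(Y_{\not\ge y})$. Thus $g$ tends to infinity.
\end{proof}

\begin{co}\label{co:select}
Let $\Delta=Y_1\times\dots\times Y_n$ be a grid. Let $\Phi$ be a filter on $E$ along which, for each $i$, some $Y_i$-function tends to infinity. Let $(P_x(e))$ be a definable family of up-sets of $\Delta$. There is a definable $C\subseteq E\times\Delta$, with frequent projection, such that for each $x$ the following holds along $\Phi$: if $P_x(e)\ne\emptyset$, then the fibre $C_e$ is contained in $P_x(e)$.
\end{co}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $h_x(e)$ be the complement of the projection of $P_x(e)$ to $Y_1$ if $P_x(e)\neq\emptyset$, and let it be empty otherwise. Take $C_1$ and $v$ from Corollary~\ref{co:topbottom}(1). Equip $E'=\{(e,y)\mid e\in C_1,\ y\notin v(e)\}$ with the pullback of $\Phi$. For each $x$, along this filter, if $P_x(e)$ is nonempty then so is its fibre over $y$. Apply the inductive hypothesis to these fibres.
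\end{proof}

\begin{defin}
A grid $\Delta$ \emph{controls} a definable family $(A_x)_{x\in F}$ of subsets of a definable set iff there is a definable decreasing family $(Z_u)_{u\in\Delta}$ of nonempty subsets of that set such that every $A_x$ contains some $Z_u$.
\end{defin}

\begin{pr}\label{pr:union}
Let $(A_x)$ be a definable family, and $(F_b)_{b\in\Delta}$ a definable increasing family with union $F$. If $\Delta$ controls $(A_x)_{x\in F_b}$ for every $b$, then it controls $(A_x)_{x\in F}$.
\end{pr}
\begin{proof}
By compactness, witnesses can be found among the members $(Z^m_u)_u$ of one definable family. Let $E$ be the set of $(b,m)$ such that $Z^m$ is a witness for $F_b$, with the filter generated by the conditions $b\ge b_0$. Apply Corollary~\ref{co:select} to $P_x(b,m)=\{u\mid Z^m_u\subseteq A_x\}$, obtaining $C$. Then the sets
\[
Z_{b_0}=\bigcup\{Z^m_u\mid (b,m,u)\in C,\ b\ge b_0\}
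\]
form a witness for $F$.
\end{proof}

\section{Directed sets}\label{sec:directed}
\subsection{Finding a line}
By Fact~\ref{fact:ck}(1), every directed set $X$ has an invariant \emph{cofinal} type, one containing all sets $X_{\ge x}$.

\begin{pr}\label{pr:line}
Let $(X,\le)$ be a directed set with no greatest element. After naming an invariant type, and then an admissible set, there is a definable preorder $\preceq$ containing $\le$ such that $(X,\preceq)$ is a line.
\end{pr}
\begin{proof}
Name a cofinal type $q$, and let $N$ be a small model over which $X$ and $q$ are definable. Apply Fact~\ref{fact:linear} to a Morley sequence $I_0+(a)+J_0$ of $q$ over $N$ and to the formula $x\not\le y$, obtaining $A,I,J$.

By compactness, there is $K$ indexed by $\mathbb Q$ such that $I+K+J$ is $A$-indiscernible and $a$ is below some but not all terms of $K$. This $K$ is a Morley sequence of $q$ over $N$, hence increasing, and it is indiscernible over $AIJ$.

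Apply compactness to point~(2) of the Fact, and existentially quantify all but the first and last variable of each sequence. We find a tuple $m$, a formula $\pi(x,m)\in\tp(a/AIJ)$ implying $x\in X$, and a formula $\chi(y,y',m)$ true of the increasing pairs from $K$, such that the sets $\tr(y)=\{x\le y\mid\pi(x,m)\}$ satisfy
\begin{equation}\label{eq:nocross}
\chi(y,y',m)\wedge\chi(z,z',m)\ \Longrightarrow\ \tr(y)\subseteq\tr(z')\ \text{ or }\ \tr(z)\subseteq\tr(y').
\end{equation}
By indiscernibility of $K$, we may assume that $\chi(y,y',m)$ includes the condition $\tr(y)\subsetneq\tr(y')$.

Being definable, $q^{(2)}$ is an invariant heir. By Fact~\ref{fact:ck}(3) we may therefore replace $m$ by a tuple in a larger model, with $N$-invariant type over $\monster$, such that \eqref{eq:nocross} still holds and $\chi(y,y',m)$ holds for \emph{every} Morley pair $(y,y')$ of $q$ over $N$ in $\monster$. In the larger model, put
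\[
\xi(x)=\bigcup\{\tr(y)\mid \chi(y,y',m),\ \tr(y')\subseteq\tr(x)\}.
\]
For $x,x'\in X(\monster)$, set $x\preceq x'$ iff $\xi(x)\subseteq\xi(x')$. This is an admissible preorder containing $\le$.

Given $x\in X(\monster)$, let $y_1,\dots,y_4$ in $\monster$ be a Morley sequence of $q$ over $Nx$. Then $\xi(x)\subseteq\tr(y_1)\subsetneq\tr(y_2)\subseteq\xi(y_3)$, so $x$ is not $\preceq$-greatest.

Suppose that $x\not\preceq x'$. Then $\tr(y_2)\not\subseteq\tr(x')$, since otherwise $\tr(y_1)\subseteq\xi(x')$. So, if $\chi(z,z',m)$ holds and $\tr(z')\subseteq\tr(x')$, then \eqref{eq:nocross} applied to $(y_2,y_3)$ gives $\tr(z)\subseteq\tr(y_3)$. Hence $\xi(x')\subseteq\tr(y_3)\subseteq\xi(y_4)$, that is, $x'\preceq y_4$.
\end{proof}

\subsection{Completing filters}
The next lemma completes a filter while meeting requirements with arbitrary parameters.

\begin{lemma}\label{lemma:complete}
Let $\Phi(z)$ be an invariant filter, $q(y)$ a definable type, and $\mathcal R$ an invariant collection of definable relations $R(z,y)$, closed under finite intersections. Suppose that, for every frequent $C$ and $R\in\mathcal R$, the set $C\cap R(\monster,b)$ is frequent when $b$ realises $q$ over a large enough small set. Then $\Phi$ extends to an invariant type $s$ with $\mathcal R\subseteq s\otimes q$.
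\end{lemma}
\begin{proof}
Let the model $N$ be a base for all the data. By invariance, in the hypothesis it suffices that $b$ realise $q$ over $N$ and the parameters of $C$ and $R$. Let $m$ be a small tuple containing a realisation of every type over $N$ in finitely many variables, and let $\zeta$ be an invariant heir of $\tp(m/N)$. As $q$ is definable, $q\otimes\zeta$ is an invariant heir too.

Let $\pi(z,b,m)$ consist of the members of $\Phi$ defined over $Nm$, and of the formulas $R(z,b)$ with $R\in\mathcal R$ defined over $Nm$. Along a Morley sequence $(b_i,m_i)$ of $q\otimes\zeta$, every finite part of $\bigcup_{i<n}\pi(z,b_i,m_i)$ defines a frequent set, by induction on $n$. Now Fact~\ref{fact:ck}(3) gives $s$, because every finite tuple of parameters is conjugate over $N$ to a subtuple of $m$.
\end{proof}

\begin{defin}
Let $\Delta$ be a grid. An invariant type $t$ is \emph{$\Delta$-complete} iff, whenever the union of a definable increasing family $(G_u)_{u\in\Delta}$ is in $t$, so is some $G_u$.
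\end{defin}

\begin{lemma}\label{lemma:commute}
Let $t$ be $\Delta$-complete.
\begin{enumerate}
\item The type $t$ stays $\Delta$-complete when it is named, along with any other data.
\item Suppose that $t$ is definable. Each of the following filters extends to an invariant type commuting with $t$:
\begin{enumerate}
\item the filter generated by a definable decreasing family $(Z_u)_{u\in\Delta}$ of nonempty sets;
\item the filter generated by $s(z)\cup\{Q(z,z')\}$, where $s$ is an invariant type commuting with $t$ and $\exists z'\,Q(z,z')\in s$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a definable type, $\Delta$-completeness is a first-order scheme, so it suffices to check it for admissible families $(G_u)$ in $\monster$. Let $N$ be a base. Take $d_0\models t\mid N$ and $u_0$ with $d_0\in G_{u_0}$, and let $r=\tp(d_0u_0/N)$. For each $\rho\in r$, the set $\{d\mid\exists u'\le u\ \rho(d,u')\}$ is in $t$ for some $u$. By saturation one $u$ works for all $\rho$. So each $d\models t\mid Nu$ satisfies $r(d,u')$ for some $u'\le u$, and lies in $G_u$.

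(2) Let $\mathcal R$ consist of the definable relations $R$ such that $R(z,\monster)\in t$ for every $z$. It contains all relations $\psi(z,d)\leftrightarrow(d_t\psi)(z)$, so the type given by Lemma~\ref{lemma:complete} commutes with $t$. We check the hypothesis of that lemma for a frequent $C$ and $R\in\mathcal R$.

In case~(a), the set of $d$ for which $C\cap R(\monster,d)$ is not frequent is the increasing union of the sets $\{d\mid C\cap Z_u\cap R(\monster,d)=\emptyset\}$. None of these is in $t$, as $C\cap Z_u\ne\emptyset$. Hence neither is their union.

In case~(b), the formula $\exists z'\,(Q(z,z')\wedge C(z,z')\wedge R(z,z',d))$ is in $t\otimes s$, hence in $s\otimes t$, as required.
\end{proof}

\subsection{Control by a grid}
\begin{thm}\label{thm:directed}
For every directed set $X$, there is an enrichment in which some grid controls $(X_{\ge x})_{x\in X}$.
\end{thm}
\begin{proof}
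Suppose that there is none. A subset of $X$ \emph{shatters} $\bar d\in X^k$ iff its elements $y$ realise all $2^k$ patterns of the conditions $d_i\le y$. Let $\Sh^k_x$ be the set of $k$-tuples shattered by $X_{\ge x}$. It is a singleton for $k=0$, and empty for large $k$ by \NIP. Put
\[
H_x(\bar d)=\{d\in X\mid d\le y\text{ whenever the interval }[x,y]\text{ shatters }\bar d\}.
\]
This down-set contains $x$, increases with $x$, and is bounded if $\bar d\in\Sh^k_x$. Moreover,
\begin{equation}\label{eq:shatter}
\text{if }d\notin H_x(\bar d)\text{ and }\bar d\in\Sh^k_{x'}\text{ for some }x'\ge x,d,\text{ then }\bar dd\in\Sh^{k+1}_x.
\end{equation}

Let $k$ be greatest such that, in some enrichment, a grid $\Delta$ controls $(\Sh^k_x)_{x\in X}$. Pass to this enrichment and fix a witness $(Z_u)_{u\in\Delta}$. We will find a line which $\Delta$ does not control, and use it to increase $k$.

\smallskip\noindent\emph{Step 1: a $\Delta$-complete type.}
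Name a cofinal type $q$ of $\Delta$. Let $\mathcal I$ consist of the definable $F\subseteq X$ such that $\Delta$ controls $(X_{\ge x})_{x\in F}$. It contains the bounded sets, and it is closed under finite unions, by taking common upper bounds. So $\mathcal I$ is an invariant ideal, proper by assumption.

Apply Lemma~\ref{lemma:complete} to the filter dual to $\mathcal I$, the type $q$, and the relations $z\in G_u$, where $(G_u)$ ranges over the definable increasing families with union $X$. The hypothesis holds by Proposition~\ref{pr:union}. We obtain a $\Delta$-complete type on $X$ containing no bounded set.

\smallskip\noindent\emph{Step 2: a new line.}
Let $l$ be greatest such that some further enrichment has
\begin{itemize}
\item a $\Delta$-complete type $t$ on $X$ containing no bounded set, and
\item an invariant type $s$ on $X^l$ which commutes with $t$ and contains every $\Sh^l_x$.
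\end{itemize}
By Step~1, $l=0$ is possible. Pass to such an enrichment and name $t$ and $s$. We include them in all later namings, which preserves these properties by Lemma~\ref{lemma:commute}(1).

Let $V_x=\{d\mid d\in H_x(\bar d)\text{ along }s\}$. This is a definable increasing family of down-sets, with $x\in V_x$. The formula $d\notin H_x(\bar d)$ is in $t\otimes s=s\otimes t$, so $V_x\ne X$. Thus $X$, preordered by inclusion of the $V_x$, is directed and has no greatest element. Proposition~\ref{pr:line} gives a line $Y=(X,\preceq)$ such that $V_x\subseteq V_{x'}$ implies $x\preceq x'$.

\begin{claim}
The grid $\Delta$ does not control $(Y_{\succeq y})_{y\in Y}$.
\end{claim}
\begin{proof}[Proof of Claim]
If it does, Lemma~\ref{lemma:commute}(2a) gives a cofinal type $s_1(x')$ of $Y$ commuting with $t$. For each $x$ we have $V_{x'}\not\subseteq V_x$ along $s_1$, hence $H_{x'}(\bar d)\not\subseteq V_x$ along $s\otimes s_1$.

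The type $s\otimes s_1$ commutes with $t$, and says that $H_{x'}(\bar d)$ is bounded. By Lemma~\ref{lemma:commute}(2b), it extends to a type commuting with $t$ which says that a new variable $d$ is an upper bound of $H_{x'}(\bar d)$. Let $s_2$ be the restriction of this type to $d$. For each $x$, as $V_x$ is a down-set, $d\notin V_x$ along $s_2$. By \eqref{eq:shatter}, $s\otimes s_2$ contains every $\Sh^{l+1}_x$. It commutes with $t$, contradicting the choice of $l$.
\end{proof}

\noindent\emph{Step 3: increasing $k$.}
Equip $X^k$ with the filter generated by the $Z_u$. Let $R_{x,y}$ be the set of $\bar d\in X^k$ such that $y$ is a $\preceq$-upper bound of $H_x(\bar d)$. For fixed $x$, these sets cover $\Sh^k_x$.

Suppose that $C$ is frequent but, for some $x$, no $C\cap R_{x,y}$ is. Then the sets $\{y\mid C\cap Z_u\cap R_{x,y}\ne\emptyset\}$ form a decreasing family of nonempty up-sets of $Y$ with empty intersection. An up-set omitting an upper bound of $Y_{\not\succeq y}$ is contained in $Y_{\succeq y}$, so this contradicts the Claim.

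Hence Lemma~\ref{lemma:stabilise} applies, and gives a frequent $C$ such that for each $x$ there are $y,u$ with $C\cap Z_u\subseteq R_{x,y}$. By \eqref{eq:shatter}, for every $d\not\preceq y$ there is $u'$ with $(C\cap Z_{u'})\times\{d\}\subseteq\Sh^{k+1}_x$. So $X$ is the increasing union of the sets
\[
F_y=\{x\mid\forall d\succeq y\ \exists u\ (C\cap Z_u)\times\{d\}\subseteq\Sh^{k+1}_x\},\qquad y\in Y.
\]
The sets $(C\cap Z_u)\times\{y\}$ show that $\Delta$ controls $(\Sh^{k+1}_x)_{x\in F_y}$. By Proposition~\ref{pr:union}, the grid $\Delta\times Y$ controls $(\Sh^{k+1}_x)_{x\in X}$, contradicting the choice of $k$.
\end{proof}

\begin{co}\label{co:cover}
Let $(H_b)_{b\in P}$ be a definable family, and suppose that every finite subset of the definable set $D$ is contained in some $H_b$. In some enrichment, $D$ is the union of a definable increasing family $(G_u)$, indexed by a grid, such that each $G_u$ is covered by finitely many $H_b$.
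\end{co}
\begin{proof}
Assume that $D\neq\emptyset$, and let $\phi(y,e)$ be $y\in P\wedge e\in H_y$. Apply Fact~\ref{fact:bks} to the $\phi$-type $\{\phi(y,e)\mid e\in D\}$, and add to the language the externally definable sets $D_i=\{e\in D\mid\phi(y,e)\in p_i\}$. They cover $D$.

For $\bar e\in D^k$, let $G_i(\bar e)$ be the set of $e\in D$ such that the restriction of $p_i$ to $\bar e$ implies $\phi(y,e)$. This set is contained in some $H_b$. By compressibility, for each $i$ the sets $G_i(\bar e)$ form a directed family with union $D_i$.

So the sets $\bigcup_{i\le n}G_i(\bar e_i)$ form a definable directed family $(G(x))_{x\in X}$ with union $D$, each member of which is covered by $n$ of the $H_b$. Preorder $X$ by inclusion, take $(Z_u)$ from Theorem~\ref{thm:directed}, and put $G_u=\bigcap_{x\in Z_u}G(x)$.
\end{proof}

\section{The Interpolation Theorem}\label{sec:interpolation}
We now return to the original language: the following statement involves no enrichment.

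\begin{thm}[Interpolation Theorem]\label{thm:interpolation}
Let $p(x),q(z),s(y)$ be invariant types, possibly in countably many variables, and let $N_0$ be small. There is a small $N$ such that for every small $A$ there is a small $B$ with the following property. If
\[
a'\models p\mid B,\qquad c\models q\mid B,\qquad a\models p\mid Na',\qquad a\models p\mid Nc,
\]
then there is $b\models s\mid Ac$ such that $a\models p\mid N_0b$.
\end{thm}

\begin{rem}\label{rem:drop}
By adding $N$ and a suitable $a'$ to $B$, we obtain the same conclusion from $a\models p\mid B$, $c\models q\mid B$, and $a\models p\mid Nc$. Both versions only involve types over small sets, so they also apply to tuples in a larger monster model. Theorem~\ref{thm:C} follows by compactness.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:interpolation}]
By compactness we may assume that all tuples are finite, and deal with one formula $\alpha(y,z,w)$ and one $\beta(x,y)\in(p\otimes s)\mid N_0$ at a time. Put
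\[
F(x,z,w)=\exists y\,(\alpha(y,z,w)\wedge\beta(x,y)),\qquad D_0=\{d\mid\alpha(y,z,d)\in s\otimes q\}.
\]
We need $N$ such that, for each $d\in D_0$ and a suitable $B$, the hypotheses imply $F(a,c,d)$.

Name $p,q,s$. It suffices to find $\psi_1(x,z)\in p\otimes q$ and $\psi_2(x,x')\in p\otimes p$ such that
\begin{equation}\label{eq:goal}
p(x')\cup q(z)\cup\{\psi_1,\psi_2\}\vdash F(x,z,d)\qquad\text{for all }d\in D_0.
\end{equation}
Indeed, by compactness only instances of finitely many formulas are then needed from $p$ and $q$. As the types are definable, the existence of suitable parameters for $\psi_1,\psi_2$ becomes a first-order statement. It therefore holds in the original monster model, expanded by admissible sets. There, an admissible set in a type contains all realisations of a small restriction of that type, which provides $N$ and $B$.

Suppose that there are no such $\psi_1,\psi_2$.

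\smallskip\noindent\emph{Step 1: an invariant counterexample.}
For each pair $\psi_1,\psi_2$, the set of $d\in D_0$ for which the implication in \eqref{eq:goal} fails is nonempty. It is type-definable, because $p$ and $q$ are definable. These conditions on $d$ generate an invariant filter, which extends to an invariant type $\eta(w)$. The partial type consisting of $\neg F(x,z,w)$ and
\begin{equation}\label{eq:four}
p(x)\otimes q(z),\qquad p(x)\otimes p(x'),\qquad p(x')\otimes p(x''),\qquad q(z)\otimes p(x'')\otimes\eta(w)
\end{equation}
is consistent. To see this, realise $(a'',d)\models p\otimes\eta$ in some $\monster_1\succ\monster$. By the choice of $\eta$, the set $(p\mid\monster_1)(x')\cup(q\mid\monster_1)(z)\cup\{\neg F(x,z,d)\}$ is consistent with every pair $\psi_1,\psi_2$ over $\monster$.

This partial type is invariant, so it has an invariant completion $\zeta$. Name $\zeta$, together with $p,q,s,\eta$, and call the resulting language $\mathcal L'$.

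\smallskip\noindent\emph{Step 2: coordinates.}
Let $D=\{(c,d)\mid\alpha(y,c,d)\in s\}$ and $P=\{b\mid\beta(x,b)\in p\}$. As $P\in s$, every finite subset of $D$ is contained in $\alpha(b,\monster)$ for some $b\in P$. Pass to an enrichment with a family $(G_u)_{u\in\Delta}$ as in Corollary~\ref{co:cover}.

From now on $p,q,\eta,\zeta$ denote the $\mathcal L'$-types given by their definitions. Let $\hat p,\hat q$ be arbitrary global completions of $p,q$ in the full language. Consider the down-set
\[
R(a)=\{u\in\Delta\mid F(a,c,d)\text{ for all }(c,d)\in G_u\}.
\]
If $G_u$ is covered by $\alpha(b_1,\monster),\dots,\alpha(b_n,\monster)$, then $\bigwedge_i\beta(a,b_i)$ implies $u\in R(a)$. So for each $u$ we have $u\in R(a)$ along $\hat p$.

\begin{claim}
There is a definable family $\xi(a)\subseteq R(a)$, each member of which is empty or a product of down-sets of the factors of $\Delta$, such that for all $u$ and $a'$ we have $u\in\xi(a)$ and $\xi(a')\subseteq\xi(a)$ along $\hat p$.
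\end{claim}
\begin{proof}[Proof of Claim]
On a set in $\hat p$ we construct $\xi=\prod_i\xi_i$, where $\xi_i$ is either constantly the whole line $Y_i$, or a $Y_i$-function tending to infinity along $\hat p$. Elsewhere $\xi$ is empty. For the empty product there is nothing to do.

Write $\Delta=Y_1\times\Delta'$, and let $f_{u'}(a)=\{y\mid(y,u')\in R(a)\}$. If every $f_{u'}$ equals $Y_1$ along $\hat p$, put $\xi_1=Y_1$. Otherwise some $f_{u'_0}$ is a $Y_1$-function on a set in $\hat p$, and we obtain $\xi_1$ by applying Corollary~\ref{co:topbottom}(2) to the functions $f_{u'}\cap f_{u'_0}$. In both cases, each $u'$ lies along $\hat p$ in the down-set $\{u'\mid\xi_1(a)\subseteq f_{u'}(a)\}$. Continue by induction with this down-set in place of $R(a)$.
\end{proof}

Write $\Delta=\Delta_0\times\Delta_1$, where $\Delta_1$ collects the factors $Y$ such that some $Y$-function tends to infinity along $\hat q$. Put
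\[
P_{d,u_0}(c)=\{u_1\in\Delta_1\mid(c,d)\in G_{(u_0,u_1)}\}.
\]
For $d\in D_0$, the up-set $\{u\mid(c,d)\in G_u\}$ is nonempty along $\hat q$. The complement of its projection to a factor of $\Delta_0$ does not tend to infinity, so that projection contains a fixed element along $\hat q$. Passing to the fibre and repeating, we find $u_0\in\Delta_0$ such that $P_{d,u_0}(c)\ne\emptyset$ along $\hat q$. So Corollary~\ref{co:select} gives a definable family $C_c\subseteq\Delta_1$, nonempty along $\hat q$, such that
\begin{equation}\label{eq:selected}
\text{for every }d\in D_0\text{ there is }u_0\in\Delta_0\text{ with }C_c\subseteq P_{d,u_0}(c)\text{ along }\hat q.
\end{equation}

\noindent\emph{Step 3: the contradiction.}
Consider the following conditions on $(a,a',a'',c,d)$:
\begin{enumerate}
\item[(i)] some $(u_0,u_1)\in\xi(a)$ has $u_1\in C_c$;
\item[(ii)] $\xi(a')\subseteq\xi(a)$;
\item[(iii)] $\xi(a'')\subseteq\xi(a')$;
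\item[(iv)] some $(u_0,u_1)\in\xi(a'')$ has $C_c\subseteq P_{d,u_0}(c)$.
\end{enumerate}
Together they imply $F(a,c,d)$. Indeed, take $u_0$ from (iv) and $u_1$ from (i). Since $\xi(a)$ is a product, $(u_0,u_1)\in\xi(a)\subseteq R(a)$, and also $(c,d)\in G_{(u_0,u_1)}$.

On the other hand, each condition is by itself consistent with $\zeta\mid B$, for every small $B$. The four conditions involve the variables of the four types in \eqref{eq:four} respectively, so it suffices to satisfy each by a realisation over $B$ of the corresponding type. Assume that $B$ contains all parameters used so far. For (i), take $c$ realising $\hat q$ over $B$, and then $a$ realising $\hat p$ over $Bc$. Conditions (ii) and (iii) are similar. For (iv), take $d\models\eta\mid B$ and $u_0$ as in \eqref{eq:selected}, then $a''$ realising $\hat p$ over $Bdu_0$, and then $c$ realising $\hat q$ over $Bdu_0a''$.

We can therefore build a Morley sequence of $\zeta$, of length $\omega$, on which each of the four conditions holds infinitely often. This sequence is $\mathcal L'$-indiscernible, and by Lemma~\ref{lemma:enrich} the conditions are externally definable in the $\mathcal L'$-reduct. By \NIP, each of them holds from some point on. So some term of the sequence satisfies $F$, although $\neg F\in\zeta$.
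\end{proof}

\section{Compatibility with domination}\label{sec:main}
\subsection{Anchors}
Fix an $M$-invariant type $p$, where $M$ is a small model, and a small $|M|^+$-saturated $N_0\succ M$. In this section, \emph{Morley over $A$} means ``a Morley sequence of $p$ over $N_0A$'', and \emph{Morley} means ``Morley over $\emptyset$''.

\begin{defin}
A Morley sequence $L$, possibly a single term, is \emph{beyond} $A$ iff there is an infinite $K$, Morley over $A$, such that $K+L$ is Morley.
\end{defin}

By compactness the order type of $K$ is irrelevant, and $L$ is beyond $A$ iff it is beyond all finite subsets of $A$. In a stable theory every Morley sequence is beyond every set, so this notion only records the part of genericity which has to do with order.

A \emph{block sequence} in $K$ is an increasing sequence of increasing tuples from $K$, all of the same finite length, each lying entirely before the later ones.

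\begin{lemma}\label{lemma:blocks}
Let $K+K'$ be Morley, with $K$ and $K'$ infinite.
\begin{enumerate}
\item Let $K$ be Morley over $A$. A formula over $N_0A$ true of the increasing tuples of $K$ holds of all but finitely many terms of any block sequence in $K'$.
\item Let $K'+L$ be Morley. A formula over $N_0L$ true of the increasing tuples of $K'$ holds of all but finitely many terms of any block sequence in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $p$ by a power, assume that the blocks are single terms. By compactness, assume that the sequence not containing them is indexed by $\mathbb Q$.

For (1), apply Fact~\ref{fact:fc} to $K+K'+J$, where $J$ is Morley over $AKK'$. For (2), let $m$ be the parameters of the formula from $N_0$, and let $I\subseteq N_0$ be a Morley sequence of $p$ over $Mm$ indexed by $\mathbb Q$. Then $I+K+K'$ is indiscernible and $I+K'$ is indiscernible over $mL$, so Fact~\ref{fact:fc} applies again.
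\end{proof}

\begin{rem}\label{rem:beyond}
Lemma~\ref{lemma:blocks}(1) and compactness have two consequences.
\begin{enumerate}
\item If an infinite $K$ is beyond $A$, there is $K'$ of length $\omega$, Morley over $A$, whose increasing tuples satisfy any prescribed small set of formulas true of all increasing tuples of $K$. In particular, if $K+(a)$ is Morley, then $a$ is beyond $A$.
\item If $\phi(x)\in p\mid N_0A$, there is a finite bound on the length of Morley sequences beyond $A$ all of whose terms satisfy $\neg\phi$.
\end{enumerate}
\end{rem}

The following is a variant of the dominating sequences of~\cite[Section~3]{distal}.

\begin{defin}
An \emph{anchor} for $a$ is a small Morley sequence $I$ such that $a$ is beyond $I$ and, for every finite $L$ Morley over $I$, if $a$ is beyond $IL$ then $L+(a)$ is Morley.
\end{defin}

This is a property of $\tp(Ia/N_0)$.

\begin{lemma}\label{lemma:anchorexists}
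Every $a\models p\mid N_0$ has an anchor.
\end{lemma}
\begin{proof}
Start with the empty sequence, and take unions at limit stages, keeping $a$ beyond the current sequence $I$. If $I$ is not an anchor, let $L$ witness this, and let $K$ of length $\omega$ witness that $a$ is beyond $IL$. Let $L'$ be the initial segment of $K$ with the same length as $L$. The rest of $K$ shows that $a$ is beyond $I+L+L'$, which is our next sequence.

Some formula over $N_0$ holds of $(L',a)$ but not of $(L,a)$. If the process lasted for $(|N_0|+|T|)^+$ steps, one formula would alternate infinitely often on an indiscernible sequence, contradicting \NIP.
\end{proof}

\begin{lemma}\label{lemma:anchor}
Let $A\supseteq N_0$ be small, and let $q$ be an $A$-invariant type, possibly in countably many variables. Let $I$ be Morley over $A$, and let $c\models q\mid AI$. If $I$ is an anchor for $a$, and $a$ is beyond $AIc$, then $a\models p\mid Ac$.
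\end{lemma}
\begin{proof}
Suppose that $\phi(x)\in p\mid Ac$ fails of $a$. By Remark~\ref{rem:beyond}(2), there is a longest Morley sequence $L$ beyond $Ac$ whose terms satisfy $\neg\phi$. Let $K$ witness that $L$ is beyond $Ac$.

We first arrange that $K+L$ is Morley over $I$. Take a long sequence of copies $I_i$ of $I$ whose concatenation $I^+$ is Morley over $A$, with $c\models q\mid AI^+$. Thus $I_i\equiv_{Ac}I$ for all $i$. Moving $K+L$ over $Ac$, assume that $K$ is Morley over $AcI^+$. Assume also that $K=K_1+K_2$, with both parts countably infinite.

Now $I^++K_1$ and $K_1+K_2+L$ are Morley. By Lemma~\ref{lemma:blocks}(2), each formula needed for $I_i+K_2+L$ to be Morley fails for only finitely many $i$. So for some $i$ all of them hold. Move this $I_i$ to $I$ over $Ac$, and replace $K$ by $K_2$.

Let $K'$ witness that $a$ is beyond $AIc$. Moving $K+L$ over $AIc$, we may assume that $K'$ is Morley over $AIcKL$. Then $a$ is beyond $IKL$. Applying the definition of anchor to the finite subsequences of $K+L$, we see that $K+L+(a)$ is Morley. So $L+(a)$ is beyond $Ac$, contradicting the choice of $L$.
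\end{proof}

\subsection{The main theorem}
\begin{thm}\label{thm:main}
Let $p(x),q_0(y),q_1(z)$ be invariant types in an \NIP{} theory, and let $r(y,z)$ witness $q_0\doms q_1$. There is a small $N$ such that
\begin{equation}\label{eq:main}
(p(x)\otimes q_0(y))\ \cup\ r(y,z)\ \cup\ \bigl((p(x)\otimes q_1(z))\mid N\bigr)\ \vdash\ p(x)\otimes q_1(z).
\end{equation}
Consequently $\otimes$ respects $\doms$ and $\equidom$, and the monoids $\invtilde$ and $\invbar$ are well-defined.
\end{thm}
\begin{proof}
Let $M$ be a base for the three types containing the parameters of $r$, and let $N_0$ be as above. Apply the Interpolation Theorem with $q=q_1$ and $s=p^{(\omega)}$, once for $p$ and once with $p^{(\omega)}$ in place of $p$. By Remark~\ref{rem:drop}, we obtain $N\supseteq N_0$ such that for every small $A'\subseteq\monster$ there is a small $B\subseteq\monster$ with the following property.
\begin{itemize}
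\item[$(\dagger)$] If $c\models q_1\mid B$, and $L$, of length $1$ or $\omega$, is Morley over $B$ and Morley over $Nc$, then $L$ is beyond $A'c$.
\end{itemize}

Work in a larger monster model, and let $(a,b,c)$ realise the left-hand side of \eqref{eq:main}. Then $c\models q_1$. Given a small $A$ with $N\subseteq A\subseteq\monster$, we must show that $a\models p\mid Ac$. We do this by replacing $a$ with a conjugate which has an anchor inside $\monster$.

Using Lemma~\ref{lemma:anchorexists}, choose in $\monster$ a sequence $I$, Morley over $A$, which is an anchor for some tuple. Let $B\supseteq AI$ be given by $(\dagger)$ for $A'=AI$. Let $J\subseteq\monster$ have length $\omega$ and be Morley over $B$. By $(\dagger)$ for $A'=AJ$, the tuple $a$ is beyond $AJc$. Let $K$ witness this.

There is $a^*$ which has anchor $I$ and is beyond $AIJb$. To find it, take any tuple with anchor $I$, together with a sequence witnessing that it is beyond $I$, and move both over $N_0I$ so that the sequence becomes Morley over $AIJb$. Since $(b,J)\models(q_0\otimes p^{(\omega)})\mid AI$, Lemma~\ref{lemma:anchor} gives $a^*\models p\mid AJb$.

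So some automorphism fixing $AJb$ sends $a$ to $a^*$. Let $c^*,K^*$ be the images of $c,K$. As $b\models q_0$ and $(b,c^*)\models r$, domination shows that $c^*$ realises the global type $q_1$.

The sequence $J+K^*$ is Morley, so $K^*$ is beyond $B$. Moreover $K^*$ is Morley over $Nc^*$, and $K^*+(a^*)$ is Morley. By Remark~\ref{rem:beyond}(1), there is $K'$ of length $\omega$ which has these last two properties and is also Morley over $B$. By $(\dagger)$, $K'$ is beyond $AIc^*$. By Remark~\ref{rem:beyond}(1) again, so is $a^*$. Now Lemma~\ref{lemma:anchor}, applied to $q_1$, gives $a^*\models p\mid Ac^*$. Hence $a\models p\mid Ac$, proving \eqref{eq:main}.

For the last statement, take $(b,c)\models q_0\cup r$ and $a\models p\mid\monster bc$. By \eqref{eq:main}, the type $\tp(ab,ac/N)$ witnesses $p\otimes q_0\doms p\otimes q_1$. If $r$ also witnesses $q_1\doms q_0$, choose $N$ large enough for both directions. Then the same type witnesses $p\otimes q_0\equidom p\otimes q_1$. Fact~\ref{fact:left} deals with the other factor.
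\end{proof}

\section{Distal theories}\label{sec:distal}
By~\cite[Lemma~2.7]{distal}, in a distal theory Fact~\ref{fact:fc} holds without exceptions: if $I_1+(a)+I_3$ is indiscernible and $I_1+I_3$ is $A$-indiscernible, then $I_1+(a)+I_3$ is $A$-indiscernible. As in Lemma~\ref{lemma:blocks}(1), it follows that a tuple beyond $A$ realises $p\mid A$.

\begin{thm}\label{thm:distal}
Let $T$ be distal, and let $p(x),q(z)$ be invariant types.
\begin{enumerate}
\item There is a small $N$ such that $p(x)\cup q(z)\cup((p\otimes q)\mid N)\vdash p\otimes q$.
\item The class of $p\otimes q$ in $\invtilde$ is the least upper bound of the classes of $p$ and $q$. In particular, $p\otimes q\domeq q\otimes p$ and $p\otimes p\domeq p$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $N$ from the Interpolation Theorem with $s=p^{(\omega)}$. By the observation above, its conclusion implies $a\models p\mid Ac$. So (1) follows from Remark~\ref{rem:drop}, and moreover
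\begin{equation}\label{eq:join}
\text{if }a'\models p,\ c\models q\text{ and }a\models p\mid Na'c,\text{ then }(a,c)\models p\otimes q.
\end{equation}

Clearly $p\otimes q$ dominates $p$ and $q$. Suppose that $t\doms p$ and $t\doms q$, with witnesses $r_1$ and $r_2$, and enlarge $N$ to contain their parameters. Take $e\models t$, then $a',c$ with $(e,a')\models r_1$ and $(e,c)\models r_2$, and then $a\models p\mid Na'c$. Let $r=\tp(e,ac/N)$. Every realisation of $t\cup r$ can be completed to a realisation of $\tp(e,ac,a'/N)$, and then satisfies the hypotheses of \eqref{eq:join}. So $r$ witnesses $t\doms p\otimes q$.
\end{proof}

In particular, the well-definedness, commutativity and idempotency in~\cite[Theorem~A]{omin} hold in all o-minimal theories, with no further hypothesis. Our arguments do not address the description of generators given there.

\section{Open questions}\label{sec:questions}
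The domination monoid is commutative in stable theories, and in distal ones by Theorem~\ref{thm:distal}. In the first case a witness keeps the realisation of $p$, while in the second it replaces it by a larger one. We do not know how to combine the two.

\begin{question}
Is $\invtilde$ commutative in every \NIP{} theory?
\end{question}

The enrichments in Section~\ref{sec:directed} cause no loss for our purposes, but they may be unnecessary.

\begin{question}
Does Theorem~\ref{thm:directed} hold without passing to an enrichment? Can the lines be taken to be linear orders?
\end{question}

\end{document}
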